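\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}\newcommand{\DD}{\mathbb D}\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\tr}{tr}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\title{Sharp Dirichlet theorems for imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $c_K$ be the optimal constant in Dirichlet's theorem over an imaginary quadratic field $K$ of discriminant $D$. We prove that $(\sqrt{|D|}-1)/\sqrt3\le c_K\le\sqrt{|D|/3}$ for every $K$, find the order of magnitude of $\sqrt{|D|/3}-c_K$, and compute $c_K$ exactly for a positive proportion of all fields. This answers a question of Pfitscher, Rao, Yu and Zhang. The main new ingredient is the solution of the packing problem for a product of two discs among symplectic lattices.
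\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be an imaginary quadratic field with ring of integers $\cO_K$ and discriminant $D$. This paper concerns the constant
\begin{equation}\label{def}
c_K=\max_{g\in \mathrm{SL}_2(\C)}\ \min_{0\ne(z,w)\in g\cO_K^2}\max\{|z|,|w|\}^2 .
\end{equation}
It is the best constant in Minkowski's theorem on two complex linear forms. By \cite[Theorem 1.1 and its proof]{PRYZ} it is also the \emph{Dirichlet constant} of $K$. That is, for every $z\in\C$ and $t>c_K$ there are $p,q\in\cO_K$ with
\[
|qz-p|<c_K/t,\qquad 0<|q|\le t,
\]
and for almost every $z$ no smaller constant works for all large $t$.

Pfitscher, Rao, Yu and Zhang \cite{PRYZ} showed that the limit points of $c_K/\sqrt{|D|}$ lie in $[1/2,2/\pi]$, and they asked for exact values or finer asymptotics. We obtain both. Put
\[
\Delta=\Delta_K=\sqrt{|D|/3}.
\]

\begin{Thm}\label{thm:A}
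For every imaginary quadratic field $K$,
\[
\Delta-\frac1{\sqrt3}\le c_K\le\Delta ,
\]
and $c_K=\Delta$ if and only if $K=\Q(\sqrt{-3})$. In particular, $c_K/\sqrt{|D|}\to1/\sqrt3$ as $|D|\to\infty$.
\end{Thm}

The difference $\Delta-c_K$ oscillates. It is governed by the position of $\Delta$ modulo $2$.

\begin{Thm}\label{thm:B}
\begin{enumerate}
\item[(i)] For every $K$ we have $\Delta-c_K\asymp\dist(\Delta,D+2\Z)$, with absolute implied constants.
\item[(ii)] There is an absolute constant $\delta_0>0$ such that, whenever an integer $j\equiv D\pmod 2$ satisfies $0\le\Delta-j\le\delta_0$,
\[
c_K=\frac{\Delta+j}{2}.
\]
\end{enumerate}
\end{Thm}

For example, if $j$ is odd and large and $3j^2+4$ is square-free, then the Dirichlet constant of $\Q(\sqrt{-3j^2-4})$ is $\frac12(j+\sqrt{j^2+4/3})$. The sequence $\sqrt{n/3}$ is equidistributed modulo $2$ along every arithmetic progression. So the square-free sieve shows that (ii) applies to a positive proportion of the fields, ordered by $|D|$. The constant $\delta_0$ comes from a compactness argument, and we have not computed it.

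Both theorems rest on a result about real lattices. On $\R^2\times\R^2$ let
\[
\Omega((x,y),(x',y'))=x\cdot y'-y\cdot x' .
\]
A lattice is \emph{symplectic of scale $\lambda>0$} if $\Omega/\lambda$ is integral and unimodular on it. Its covolume is then $\lambda^2$. It is \emph{admissible} if it has no nonzero point with $|x|<1$ and $|y|<1$.

\begin{Thm}\label{thm:C}
Every admissible symplectic lattice has scale at least $\sqrt3/2$. A symplectic lattice of scale $\sqrt3/2$ is admissible if and only if it meets $\R^2\times\{0\}$ or $\{0\}\times\R^2$ in a hexagonal lattice of minimal distance $1$.
\end{Thm}

Earlier determinations of $c_K$ treated one field at a time. Minkowski \cite[Chapter 6]{Min} settled $\Q(\sqrt{-1})$ and $\Q(\sqrt{-3})$. Other proofs were given by Cassels, Ledermann and Mahler \cite{CLM}, and Chevallier \cite{Ch} obtained the Gaussian Dirichlet constant through a continued fraction algorithm. Buchner treated $\Q(\sqrt{-2})$. Rogers and Swinnerton-Dyer gave a method for any given field and carried it out for $\Q(\sqrt{-5})$; see \cite{Ro,RS}. We know of no earlier determination for infinitely many fields.

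Theorem \ref{thm:C} is related to Cassels' question of whether critical determinants multiply under Cartesian products \cite[pp.~227--228]{Ca}. They do for the product of a disc and an interval, by Mahler \cite{Ma}, and for any symmetric convex planar base, by Chalk and Rogers \cite{CR}. Gargava \cite{Ga} recently showed that they do not for two four-dimensional balls. Theorem \ref{thm:C} shows that no symplectic lattice violates the product formula for two discs. We make no claim about arbitrary lattices in $\R^4$.

\subsection{Proof strategy}
The lattices in \eqref{def} are symplectic, so Theorem \ref{thm:C} bounds $c_K$ for all fields at once. The lower bounds come from the lattice $\cO_K\otimes\Z[e^{2\pi i/3}]$.

To prove Theorem \ref{thm:C} we begin as in Siegel's reduction theory. We take a shortest vector $v$, and then a short vector of $v^\perp/v$. These span an isotropic sublattice, and we look for a forbidden point in an adjacent layer. This is a planar covering problem. To solve it we use both admissibility and the minimality of $v$. The numerical estimates are explicit and need no computer.

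For Theorem \ref{thm:B} we prove a stability version of Theorem \ref{thm:C}. When $\Delta-c_K$ is small, it determines part of the integer matrix of $\sqrt D$ on an extremal lattice. This forces the lattice to have an automorphism of order three, and the extremal problem can then be solved exactly.

\medskip\noindent{\bf Notation and Conventions.}
We identify $\C$ with $\R^2$ and write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\DD$ for the open unit disc. We put $\omega=e^{2\pi i/3}$ and $\lambda_0=\sqrt3/2$. All implied constants are absolute. Other letters are local to their sections.

\medskip\noindent{\bf Structure of the paper.}
Section \ref{s2} contains the lower bounds and three covering lemmas. Theorems \ref{thm:C} and \ref{thm:A} are proved in Section \ref{s3}, and Theorem \ref{thm:B} in Section \ref{s4}.

\section{Geometry of numbers and lower bounds}\label{s2}

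\subsection{Lattices over $\cO_K$}
Identify $(z,w)\in\C^2$ with $(x,y)=(z,i\bar w)$. Then $\Omega=\operatorname{Im}(zw'-wz')$. The pairing $\operatorname{Im}(pq)$ on $\cO_K$ is $\sqrt{|D|}/2=\lambda_0\Delta$ times a unimodular pairing. Hence, if $g$ attains the maximum in \eqref{def},
\begin{equation}\label{scale}
c_K^{-1/2}g\cO_K^2\ \text{ is admissible and symplectic of scale }\ \lambda_0\Delta/c_K .
\end{equation}
Conversely, suppose that $g\in\mathrm{GL}_2(\C)$ and that $g\cO_K^2$ has no nonzero point with $|z|<R$, $|w|<R'$. Rescaling the coordinates gives $c_K\ge RR'/|\det g|$.

\begin{Prop}\label{lower}
Let $j\equiv D\pmod2$. Then $c_K\ge\Delta-60|\Delta-j|$. If $j\le\Delta$, then
\[
c_K\ge\Delta-\min\{(\Delta-j)/2,\ 1/\sqrt3\}.
\]
\end{Prop}

\begin{proof}
Put $\theta=\lambda_0(\Delta-j)$. The ring $\cO_K$ has the basis $1$, $j(1+\omega)+i\theta$. So the lattice $\{(p+q\omega,p+q\bar\omega):p,q\in\cO_K\}$, for which $|\det g|=\sqrt3$, is given by
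\[
z=A+i\theta B,\qquad \bar w=z-i\sqrt{|D|}\,B\qquad(A,B\in\Z[\omega]).
\]
Let $\theta\ge0$ and consider a nonzero point with $|z|<1$. Then $B\neq0$. If $|B|\ge\sqrt3$, then $|w|\ge\sqrt{|D|}$. Otherwise $B$ is a unit, and we may take $B=1$. We have $\operatorname{Im}A\le0$, since otherwise $|z|\ge|A|\ge1$. Hence $|w|\ge\sqrt{|D|}-\min\{\theta,1\}$, which proves the second assertion.

For the first we may now assume $0<|\Delta-j|\le1/100$. As $3|\Delta^2-j^2|\ge1$, we have $\Delta>16$, and $\rho=(\sqrt{|D|}-\theta)^{-1}<1/20$. Take new coordinates
\begin{align*}
\tilde z&=z-4i|\theta|\rho w=A+4|\theta|\bar B+i(\theta B-4|\theta|\rho\bar A),\\
\tilde w&=-i\rho w-4\rho z=\bar B-4\rho A-i(\rho\bar A+4\rho\theta B).
\end{align*}
If $\max\{|A|,|B|\}\ge\sqrt3$, one of them has modulus at least $1$. If $A$ and $B$ are units, then either $\operatorname{Re}(AB)\ge\frac12$ and $|\tilde z|\ge1$, or $\operatorname{Re}(AB)\le-\frac12$ and $|\tilde w|\ge1$. If one of $A,B$ is a unit and the other is zero, one coordinate has modulus at least $1-4\rho|\theta|$. Therefore
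\[
c_K\ge\frac{(1-4\rho|\theta|)^2}{\sqrt3\,\rho\,(1+16\rho|\theta|)}\ge\Delta-\frac{25|\theta|}{\sqrt3}.\qedhere
\]
\end{proof}

\subsection{Covering lemmas}
The first lemma is classical.

\begin{Lem}\label{tri}
Let $e,e'$ be a basis of a planar lattice $L$. A centrally symmetric convex set $F$ that contains a translate of $\{0,e,e'\}$ meets every coset of $L$.
\end{Lem}

\begin{proof}
Centre $F$ at $0$. The sets $F$, $F+e$, $F+e'$ have a common point. Each contains a vertex of the triangle $0,e,e'$ and the midpoints of the adjacent sides. By convexity they cover the triangle, and by symmetry $F+L=\R^2$.
\end{proof}

\begin{Lem}\label{lens}
Let $a=1+\eps\in[1,1.107]$, $0<h\le0.96$ and $0\le b\le a$. Suppose that $(b,h)$ and $(a-b,h)$ have length at least $1$. Put $\chi=\max\{0,\arcsin h-60^\circ\}$ and $\xi=(1-\cos\chi,\sin\chi)$. Let $\nu$ be a unit vector with nonnegative coordinates. Then every coset of $\Z(a,0)+\Z(b,h)$ contains a point $x\in\DD$ with
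\[
|x+\nu|\le|\nu+\xi|+\eps .
\]
\end{Lem}

\begin{proof}
Let $S$ be the intersection of the closed unit discs centred at $0$, $(a,0)$ and $(b,h)$. We claim that for $0\le\vartheta\le90^\circ$ its width in each of the directions $\theta_\pm=(\pm\cos\vartheta,\sin\vartheta)$ is at least
\begin{equation}\label{width}
1-\eps-(1-\cos\chi)\cos\vartheta-\sin\chi\sin\vartheta .
\end{equation}
Granting this, $S$ has interior points and $\dist(-\nu,S-S)\le|\nu+\xi|+\eps-1$, because the width is the support function of $S-S$. If $p$ is a difference of interior points of $S$, the lens $\DD\cap(\DD+p)$ meets every coset by Lemma \ref{tri}. Let $p$ tend to the point of $S-S$ nearest to $-\nu$. Since cosets are discrete, the lemma follows.

If $h<\lambda_0$, then $b\in[\frac12,a-\frac12]$, and raising $h$ to $\lambda_0$ enlarges the triangle and so shrinks $S$. We may therefore write $h=\sin\phi$ with $\phi=60^\circ+\chi$. The widths are concave functions of $b\in[\cos\phi,a-\cos\phi]$. By reflection it suffices to treat $b=\cos\phi$. Put $\phi_0=\arccos(a/2)$, so that $0\le60^\circ-\phi_0\le0.61\eps$ in radians.

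Suppose first that $\vartheta\le\phi_0$. The set $S$ contains $e^{i\psi}$ for $\chi\le\psi\le\phi_0$. It also contains $\eps$, and hence the unit arc $a-e^{-i\psi}$, $0\le\psi\le\phi_0$, which joins $\eps$ to $e^{i\phi_0}$. The pair $a-e^{-i\vartheta}$, $e^{i\chi}$ gives \eqref{width} for $\theta_-$. The pair $e^{i\max\{\vartheta,\chi\}}$, $\eps$ gives it for $\theta_+$, because $\cos\vartheta+2\sin\chi\sin\vartheta\ge1$ when $\vartheta\le\chi$.

Suppose next that $\vartheta\ge\phi_0$. Put $\delta=a/2-\cos\phi\le0.274$, and let $\psi$ be the point of $[60^\circ,\arccos\delta]$ nearest to $\vartheta$. The point $e^{i\phi}+e^{-i\psi}$ has modulus at most $1$ and real part at least $a/2$. So it lies in $S$, as does its mirror image in the line $x_1=a/2$. Pairing these with $e^{i\phi_0}$ shows that both widths are at least
\begin{multline*}
\cos(\vartheta-\psi)-\delta\cos\vartheta-(h-\sin\phi_0)\sin\vartheta\\
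\ge\cos(\vartheta-\psi)-0.59\eps-\sin\chi\,\sin(\vartheta+60^\circ).
\end{multline*}
Here we used $\lambda_0-\sin\phi_0\le0.311\eps$. It remains to see that
\[
1-\cos(\vartheta-\psi)\le0.41\eps+\sin\chi\,\sin(\vartheta-60^\circ).
\]
This is clear if $\vartheta=\psi$. If $\vartheta<60^\circ$, it follows from $60^\circ-\vartheta\le0.61\eps$ and $\sin\chi<0.24$. If $\vartheta>\arccos\delta>74^\circ$, the left side is at most $0.52\delta^2\le0.15(\sin\chi+\eps/2)$, which suffices.
\end{proof}

\begin{Lem}\label{corner}
Put $\kappa=\cos85^\circ$. Let $L$ be generated by $e_1,e_2,e_3$, where $\sum e_i=0$, $|e_i|=1+\eps_i\ge1$ and $\eps=\sum\eps_i$ is sufficiently small. For every unit vector $\nu$, every coset of $L$ contains a point $x\in\DD$ with $\nu\cdot x\le-\kappa|x|+O(\eps)$.
\end{Lem}

\begin{proof}
First take $L=\Z[\omega]$. By Lemma \ref{tri}, every coset meets the rhombus with vertices $0,1,e^{\pm\pi i/3}$. It also meets the hexagon with vertices $0,1,e^{\pm\pi i/6},1-e^{\pm\pi i/6}$, once this is rotated by $30^\circ$. These polygons lie in $\overline\DD$ and have angles $120^\circ$ and $150^\circ$ at $0$. After a rotation by a multiple of $60^\circ$, one of them lies within $85^\circ$ of $-\nu$.

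In general, up to rotation, $L$ is the image of $\Z[\omega]$ under a linear map $I+O(\eps)$. Apply this map to the polygon. A translation by $\eps'\nu$ then moves it into $\DD$, for every small $\eps'$ exceeding a fixed multiple of $\eps$. Let $\eps'$ decrease to that multiple and use discreteness.
\end{proof}

\section{The critical locus for symplectic lattices}\label{s3}

Throughout this section $\Lambda$ is admissible and symplectic of scale $\lambda_0$. The main step is the following.

\begin{Prop}\label{main}
The shortest nonzero vectors of $\Lambda$ have Euclidean length $1$.
\end{Prop}

\subsection{Reduction to the plane}\label{red}
The maps $(x,y)\mapsto(y,x)$, $(x,-y)$ and $(Ox,Oy)$ with $O\in\mathrm O(2)$ preserve our hypotheses. So we may assume that a shortest vector is
\[
v=((a,0),ac),\qquad a\ge1,\quad c=(c_1,X),\quad X\ge0 .
\]
Put $t=|c|$, $m=|v|^2=a^2(1+t^2)$, and
\begin{gather*}
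\eps=a-1,\qquad \alpha=a^2-1,\qquad T=at,\qquad s=m-1=\alpha+T^2,\\
\tau=1-\sqrt{1-t^2},\qquad h_0=\sqrt{1-a^2/4},\qquad e=\lambda_0/h_0-1 .
\end{gather*}
We must show that $s=0$. Hermite's constant in dimension four is $\sqrt2$ \cite{KZ}, so $m\le\sqrt6/2$. This gives the following bounds, which we use freely:
\begin{gather*}
s<0.22475,\qquad t\le T\le\sqrt s<0.4741,\qquad a<1.1067,\qquad h_0>0.8329,\\
\tau\le0.532t^2,\qquad \tau a^2<0.1196,\qquad e\le0.177\alpha\le0.373\eps .
\end{gather*}

The $\Omega$-orthogonal hyperplane $v^\perp$ is given by $y_1=c\cdot x$. Put $\zeta=y_2-Xx_1$. On $v^\perp$ we have $\Omega=x_2\zeta'-\zeta x_2'$. Hence $(x_2,\zeta)$ maps $\Lambda\cap v^\perp$ onto a planar lattice $\Gamma$ of covolume $\lambda_0$, with kernel $\Z v$.

For a nonzero point of $\Lambda\cap v^\perp$ with $x\in\DD$, the number $\Psi=|y_2|+\tau|x|^2$ satisfies
\begin{equation}\label{psi}
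\Psi\ge1,\qquad \Psi^2+|x|^2\ge m .
\end{equation}
Indeed, $|y|^2\le(\Psi-\tau|x|^2)^2+t^2|x|^2$. The right side increases with $\Psi$, and it is at most $\Psi^2$ when $\Psi\ge1$, since $t^2=2\tau-\tau^2$. Now use admissibility and the minimality of $v$.

A \emph{row} is a set $x+\Z(a,0)$, and its \emph{height} is $x_2$. Put $\sigma(r)=1-\sqrt{1-r^2}$ and
\[
(\eta,\beta)=\begin{cases}(X\eps+\tau\eps^2,\ X+2a\tau)&\text{if }X\ge\tau,\\ (\tau a^2/4,\ 5\tau a^2/2)&\text{if }X<\tau.\end{cases}
\]
Note that $X\eps+\tau\eps^2\le t\alpha/2$, and that $\eta<0.03$ and $\beta<0.714$.

\begin{Lem}\label{row}
A row of height $x_2\in(-h_0,h_0)$ contains a point $x\in\DD$ with $Xx_1+\tau|x|^2\le\eta+\beta\sigma(x_2)$.
\end{Lem}

\begin{proof}
The chord of $\DD$ at this height is longer than $a$. Its leftmost subinterval of length $a$ ends at $x_1=\eps+\sigma(x_2)$, where $|x|^2=\eps^2+2a\sigma(x_2)$. There the convex function $Xx_1+\tau|x|^2$ equals
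\[
X\eps+\tau\eps^2+(X+2a\tau)\sigma(x_2)\le\eta+\beta\sigma(x_2).
\]
(For $X<\tau$, check this at $\sigma=0$ and $\sigma=1-a/2$.) We are done unless the value at the left end is larger, which forces $X<\tau$. In that case slide the interval to the right until its centre is $-X/2\tau$. Both end values are then at most $\tau(a^2/4+x_2^2)\le\eta+\beta\sigma(x_2)$.
\end{proof}

Hermite's constant in dimension two is $2/\sqrt3$. So $\Gamma$ has a primitive point $(h,k)$ with
\[
(0.97h)^2+(k/0.97)^2\le1 .
\]
By the symmetries above we may assume $h,k\ge0$ while keeping $X\ge0$.

We claim that $h\ge h_0$. Otherwise apply Lemma \ref{row} to the lattice points over $(h,k)$. Since $X+\tau<1$, \eqref{psi} gives, with $r=\sqrt{1-h^2}\in[\frac12,1]$,
\[
1\le k+\eta+\beta\sigma(h)<0.97\sqrt{1-0.97^2(1-r^2)}+0.03+0.714(1-r).
\]
The right side is convex in $r$ and at most $1$ at both ends, a contradiction. Thus
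\[
h_0\le h<1.031,\qquad k<0.572,\qquad 0\le\gamma:=h-h_0<0.2 .
\]
Choose a lattice point over $(h,k)$ with $x=(b,h)$ and $|b|\le a/2$. Since $k+T/2+\tau<1$, \eqref{psi} shows that $b^2+h^2\ge1$. Put
\[
L=\Z(a,0)+\Z(b,h),\quad Y=\frac kh,\quad n=\sqrt{X^2+Y^2},\quad \mu=\frac{\lambda_0}h,\quad u=1-\mu\ge-e .
\]
Then $\Lambda$ contains the primitive sublattice $\{(x,Cx):x\in L\}$, where $C=\left(\begin{smallmatrix}c_1&X\\X&Y\end{smallmatrix}\right)$. Some lattice point over $(h,k)$ has squared length at most $m/4+h^2(1+n^2)$. Hence $1+n^2\ge\mu^2m$, and so
\begin{equation}\label{star}
n^2\ge s-2mu .
\end{equation}

The line $\zeta=\mu+Yx_2$ is a lattice line of $\Gamma$. The $x$-components of the lattice points over it form a coset $Z$ of $L$. Put
\[
\Phi(x)=\mu+Xx_1+Yx_2+\tau|x|^2 .
\]
As $n<\mu$, \eqref{psi} becomes
\begin{equation}\label{F}
\Phi(x)\ge1\quad\text{and}\quad\Phi(x)^2+|x|^2\ge1+s\qquad\text{for all }x\in Z\cap\DD .
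\end{equation}
In the next two subsections we assume $s>0$ and contradict \eqref{F}.

\subsection{The steep case}
Assume that
\begin{equation}\label{V}
Xa/2+\tau<Yh_0+u .
\end{equation}
Take $x\in Z$ with $-h_0<x_2\le\gamma$ and $|x_1|\le a/2$. Then $x\in\DD$. We show that $x$ violates the second inequality in \eqref{F}.

Let $x'$ be a neighbour of $x$ in its row with $|x_1'|=a-|x_1|$. Define a number $\eta_0$ and a function $f$ as follows:
\[
\begin{array}{llll}
\text{(a)}&x'\notin\DD:&\eta_0=X\eps+\tau\eps^2,&f(r)=(X+2a\tau)\sigma(r);\\
\text{(b)}&x'\in\DD,\ X\ge\tau:&\eta_0=0,&f(r)=\tau r^2;\\
\text{(c)}&x'\in\DD,\ X<\tau:&\eta_0=\tau a^2/4,&f(r)=\tau r^2.
\end{array}
\]
Put $E=\eta_0-u$ and $E_0=\eta_0+e\ge E$. In each case
\begin{equation}\label{E}
0\le E+Yx_2+f(x_2).
\end{equation}
In case (a) we have $|x_1|\le\eps+\sigma(x_2)$, so the right side is at least $\Phi(x)-1$. In case (b), apply $\Phi\ge1$ to whichever of $x,x'$ has nonpositive abscissa. In case (c), use
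\begin{equation}\label{avg}
\frac{a-|x_1|}a\,\Phi(x)+\frac{|x_1|}a\,\Phi(x')\le\mu+Yx_2+\tau x_2^2+\frac{\tau a^2}4 .
\end{equation}

By \eqref{star}, $Y^2\ge(s-X^2-2m\eta_0)+2mE$. In the three cases the bracket is at least $\alpha(1-a^2t)\ge0.52\alpha$, $\alpha$ and $\alpha+0.61T^2$ respectively. In case (a) we also have $E_0\le\alpha(0.177+t/2)\le\min\{0.415\alpha,\,s/4\}$. Thus
\begin{equation}\label{Y}
\begin{array}{lll}
E_0\le s/4,&Y^2\ge1.25E_0+2mE&\text{in case (a)},\\
E_0\le0.177s,&Y^2\ge4.5E_0+2mE&\text{in cases (b), (c)}.
\end{array}
\end{equation}
Put $J=2\gamma-x_2\ge|x_2|$. We claim that
\begin{gather}
-u+Yx_2+f(x_2)\le e,\label{c1}\\
|x_2|\le0.35\sqrt s\ \text{ in case (a)},\qquad J\le0.22\sqrt s\ \text{ in cases (b), (c)}.\label{c2}
\end{gather}

Suppose that $x_2\ge0$. We have $hu=\gamma-eh_0$, so
\[
h(-u+Yx_2)=eh_0-\bigl(k(\gamma-x_2)+(1-k)\gamma\bigr)\le eh-0.428J .
\]
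Also $f(x_2)\le0.073\gamma$ in case (a), and $f(x_2)\le0.024\gamma$ otherwise. As $\gamma\le J$, this proves \eqref{c1}. With \eqref{E} it gives $J\le2.93E_0$ in case (a) and $J\le2.56E_0$ otherwise, which proves \eqref{c2}.

Suppose that $x_2=-ph_0$ with $0<p<1$. In each case $\eta_0+f(h_0)\le Xa/2+\tau$. So \eqref{V} gives $f(x_2)\le p^2f(h_0)<p^2(Yh_0-E)$. By \eqref{E}, $Yh_0p<E(1+p)$. Hence $E>0$, and \eqref{c1} follows. Moreover,
\[
|x_2|\,(Y-E/h_0)<E .
\]
In case (a), \eqref{Y} gives $Y\ge1.8\sqrt E$ and $E/h_0\le0.285\sqrt E$, so $|x_2|\le0.67\sqrt E$. In the other cases it gives $E/h_0\le0.094Y$, so $|x_2|\le0.521E/\sqrt{E_0}$. There we also have
\[
2\gamma\le2h(E_0-E)\le0.42(E_0-E)/\sqrt{E_0},
\]
so $J\le0.521\sqrt{E_0}$. This proves \eqref{c2}.

In case (a) we now have $\Phi(x)\le1+E_0\le1+s/4$ and $|x|^2\le\eps^2+2a\sigma(x_2)\le0.2s$. This contradicts \eqref{F}.

In cases (b) and (c) we use the next row down, of height $-(h_0+\gamma-x_2)$. Put
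\[
\delta(r)=a/2-\sqrt{1-(h_0+r)^2}.
\]
This function is convex, vanishes at $0$, and is at most $2.5r$ for $0\le r\le0.105$. Since $a/2-|b|\le\delta(\gamma)$, the lower row has a point whose abscissa has modulus at most $\min\{a/2,\ a/2-|x_1|+\delta(\gamma)\}$. By \eqref{V} and \eqref{F}, this point is not in $\DD$. Therefore
\[
|x_1|\le\delta(\gamma)+\delta(\gamma-x_2)\le2.5J\le0.55\sqrt s<0.261 .
\]
It follows that $|x|^2\le0.36s$. By \eqref{avg} and \eqref{c1}, $\Phi(x)-1\le1.354(e+\tau a^2/4)\le0.24s$. This again contradicts \eqref{F}.

\subsection{The shallow case}
Assume now that
\begin{equation}\label{H}
Yh_0+u\le Xa/2+\tau\quad(<0.357).
\end{equation}

\emph{Step 1: $h<0.96$.}
Consider the rows of $Z$ of heights $r\in[0,h)$ and $r-h$. Either one height has modulus at most $\gamma$, or both have modulus less than $h_0$. Apply Lemma \ref{row} and $\Phi\ge1$, in the second case averaging with weights $1-r/h$ and $r/h$. Since $\sigma(r)\le r^2/2+2r^4/9$ for $r^2\le3/4$, the average of $\sigma$ is at most $h^2/8+h^4/72$. We obtain
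\begin{equation}\label{two}
u\le\eta+\max\Bigl\{\beta\Bigl(\frac{h^2}8+\frac{h^4}{72}\Bigr),\ Y\gamma+\beta\sigma(\gamma)\Bigr\}.
\end{equation}
Suppose that $h\ge0.96$. Then $Y\le0.312$ by \eqref{H}, so the second alternative gives $u\le0.03+0.385(h-0.8329)$. The function $u=1-\lambda_0/h$ is concave and both bounds are convex in $h$. It therefore suffices to contradict them at $h=0.96$, where $u>0.0978$, and at $h=1.031$, where $u>0.16$. Only the first alternative at $h=0.96$ with $X\ge\tau$ needs care. There the bound is at most
\[
t(0.22475-t^2)/2+0.127(t+0.24)<0.095 .
\]
Thus $h<0.96$. Consequently $u<0.098$, $\gamma<0.128$ and $h^2/8+h^4/72<0.127$.

\emph{Step 2: $n>2\tau$.}
Suppose that $n\le2\tau$. The first alternative in \eqref{two} gives $u\le\tau(0.508+1.13\alpha)$ if $X\ge\tau$, and $u\le0.568\tau a^2$ if $X<\tau$. The second gives $u\le0.55\tau a^2$. In all cases $a^2u\le0.568\tau+0.24\alpha$. But \eqref{star} gives
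\[
a^2u\ge\frac\alpha2+\frac{2\tau-5\tau^2}{2(1+t^2)}\ge0.5\alpha+0.572\tau .
\]
This is impossible since $s>0$.

\emph{Step 3: a point in a lens.}
Apply Lemma \ref{lens} with $\nu=(X,Y)/n$. Put $\rho=n/2-\tau\in(0,0.42)$. Using $|\xi|^2=2\xi_1$ and $2\eps+\eps^2=s-T^2$, we obtain $x\in Z\cap\DD$ with
\[
\Phi(x)\le1+\rho(s-|x|^2)+G,
\]
where
\[
G=-u+(X+n)\xi_1+Y\xi_2+n\eps|\xi|-nT^2/2+\tau s .
\]
If $G<0$, then $\Phi(x)\ge1$ forces $|x|^2<s$. Since $\rho(2+\rho s)<1$, we then get $\Phi(x)^2+|x|^2<1+s$, contradicting \eqref{F}. It remains to prove that $G<0$.

\emph{Step 4: $G<0$ when $u\le0$.}
Here $h\le\lambda_0$, so $\xi=0$, and $n\ge\sqrt s$ by \eqref{star}. We first show that $\eps\le1.57\tau^2$. We may assume $\eps>0$. The lattice $L$ contains $(-b',h)$ and $(a-b',h)$ for some $b'\in[\frac12,a-\frac12]$. Both have squared length at most $a^2-\eps$. By the minimality of $v$, the form
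\[
|Cx|^2-t^2|x|^2=px_2\bigl(2(Xx_1+Yx_2)-px_2\bigr),\qquad p=c_1+Y,
\]
is at least $\eps$ at both vectors. The second vector shows that $p>0$. The first then shows that $Yh-Xb'\ge\sqrt\eps$. By \eqref{H} and $-u+Yh-Yh_0\le e$,
\[
\sqrt\eps\le Yh-X/2\le\tau+e+X\eps/2\le\tau+0.2\sqrt\eps ,
\]
which proves the claim. In particular $t>0$, and $-u\le e\le0.59\tau^2\le0.08T^2\sqrt s$. Also $\tau s\le0.253T^2\sqrt s$. Hence $G\le(0.08-0.5+0.253)T^2\sqrt s<0$.

\emph{Step 5: $G<0$ when $u>0$.}
By \eqref{H} we have $T>0$ and $Y\le0.904T$, so $n\le1.35T$. Resolving $(X,Y)$ along the unit vector $(h_0,a/2)$ and its normal, \eqref{H} also gives
\[
Y\le an/2+h_0(\tau-u).
\]
The functions $\xi_1,\xi_2$ are convex in $u$ and vanish at $u=0$. Evaluating them at $h=0.96$ gives $\xi_1\le0.293u$, $\xi_2\le2.43u$ and $|\xi|\le2.45u$. Using $u(\tau-u)\le\tau^2/4$, we find
\[
G\le n\,(qu-T^2/2)+R-u,
\]
where
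\[
q=1.81+1.84\alpha<2.224,\qquad R=1.28\tau s\le0.323T^2\sqrt s\le0.154T^2 .
\]

Suppose that $qu\ge T^2/2$. Replace $n$ by $1.35T$. The bound is then linear in $u\in[T^2/2q,\,0.098]$. At the left end it is $R-T^2/2q<0$. At the right end, since $\alpha<0.22475-T^2$, it is at most
\[
1.35T(0.218-0.68T^2)+0.154T^2-0.098 .
\]
The first two terms are at most $0.065$ and $0.025$ if $T\le0.4$, and at most $0.059$ and $0.035$ if $T\ge0.4$. So $G<0$.

Suppose that $qu<T^2/2$. We may assume $u\le R$. By \eqref{star}, $n\ge\sqrt s-2.45u/\sqrt s$. Hence
\[
G\le-\tfrac12T^2\sqrt s+R+u\bigl(\sqrt s\,(q+1.225T^2/s)-1\bigr)\le-\tfrac12T^2\sqrt s+1.44R<0,
\]
where we used $q+1.225T^2/s\le3.035$. This completes the proof of Proposition \ref{main}. \qed

\subsection{Proofs of Theorems \ref{thm:C} and \ref{thm:A}}

\begin{proof}[Proof of Theorem \ref{thm:C}]
An admissible lattice of scale less than $\lambda_0$ could be dilated to one of scale $\lambda_0$ whose nonzero vectors all have length greater than $1$. This contradicts Proposition \ref{main}.

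Now let the scale be $\lambda_0$. If $\Lambda$ meets one factor in a hexagonal lattice $L$ of minimal distance $1$, then its projection to the other factor is $\lambda_0L^*$, where $L^*$ is the dual lattice. This also has minimal distance $1$, so $\Lambda$ is admissible.

Conversely, let $\Lambda$ be admissible. In Section \ref{red} we now have $a=1$ and $t=0$. The row of $Z$ with height in $(-\lambda_0,\gamma]$ meets $\DD$, so
\[
1\le\mu+Y\gamma=\frac{\lambda_0+k\gamma}{\lambda_0+\gamma}.
\]
Hence $\gamma=0$, $\mu=1$ and $L=\Z[\omega]$. If $k=0$ we are done.

If $k>0$, then by \eqref{F} the set $Z\cap\DD$ lies in the half-plane $x_2\ge0$. This forces $0\in Z$. Thus $\Lambda$ contains $v=((1,0),0)$, $p=(0,(0,1))$ and $((\frac12,\lambda_0),(0,k))$. Repeat the argument with the shortest vector $p$. Either we are done, or $\Lambda$ contains $((k',0),(\lambda_0,\frac12))$ with $0<|k'|<1$. In the latter case it contains $((\frac12+k',\lambda_0),(\lambda_0,\frac12+k))$. Reducing this point modulo $v$ and $p$ puts it in $\DD\times\DD$, a contradiction.
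\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The bounds follow from Proposition \ref{lower}, \eqref{scale} and Theorem \ref{thm:C}. For $D=-3$, Proposition \ref{lower} with $j=1$ gives equality. Conversely, if $c_K=\Delta$, then the lattice in \eqref{scale} meets a complex coordinate axis in a hexagonal lattice. This lattice is stable under $\cO_K$, so $\cO_K\subset\Z[\omega]$.
\end{proof}

\section{Proof of the exact formula}\label{s4}

\subsection{A stability statement}
Consider a sequence of admissible symplectic lattices $\Lambda$ of scales $\lambda=\lambda_0(1+g)$ with $g\to0$. We suppress the index, and all assertions are meant for large index. By Mahler's compactness criterion we may pass to a convergent subsequence. By Theorem \ref{thm:C}, after applying $(z,w)\mapsto(w,-z)$ if necessary, $\Lambda$ has a primitive sublattice
\[
M=\{(x,Cx):x\in L\},
\]
where $C\to0$ and $L$ tends to a hexagonal lattice of minimal distance $1$. Since $\Omega/\lambda$ is integral, $M$ is isotropic, so $C$ is symmetric.

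Choose generators $e_1,e_2,e_3$ of $L$ with $\sum e_i=0$, $|e_i|=1+\eps_i\to1$ and $e_2/e_1\to\omega$. Admissibility gives $\eps_i\ge0$. Put $\eps=\sum\eps_i$ and $c=\|C\|$.

\begin{Prop}\label{stab}
\begin{enumerate}
\item[(i)] We have $\eps\ll g$.
\item[(ii)] If $g/c\to0$, then $\Lambda=M\oplus M'$ for an isotropic sublattice
\[
M'=\{(Bu,u+CBu):u\in\lambda L^*\},
\]
where $B$ is linear and $b=\|B\|\ll g/c$.
\item[(iii)] If moreover $g/b\to0$, then $-\tr(CB)\gg bc$.
\end{enumerate}
\end{Prop}

\begin{proof}
The map $(x,y)\mapsto y-Cx$ sends $\Lambda$ onto $\lambda L^*$, with kernel $M$. The covolume of $L$ is $d=\lambda_0(1+\frac23\eps+O(\eps^2))$. The lattice $\lambda L^*$ is generated by the vectors $u_i$ obtained by rotating $(\lambda/d)e_i$ through a right angle. Hence $|u_i|=1+O(g+\eps)$, and
\begin{equation}\label{sum}
\sum_i(|u_i|^2-1)=6g-2\eps+o(g+\eps).
\end{equation}
The points over $u_i$ are $(x,u_i+Cx)$, with $x$ in a coset $Z_i$ of $L$. Put $n_i=Cu_i$. By admissibility,
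\begin{equation}\label{fib}
|u_i|^2-1\ge-2n_i\cdot x-c^2|x|^2\qquad(x\in Z_i\cap\DD).
\end{equation}
At least two of the $n_i$ have length at least $c/3$. For this proof call them $n_1,n_2$. Whenever $|n_i|\ge\kappa c/10$, use Lemma \ref{corner} to choose $x_i\in Z_i\cap\DD$ with
\begin{equation}\label{low}
n_i\cdot x_i\le-\kappa|n_i||x_i|+O(c\eps).
\end{equation}
If $|n_3|<\kappa c/10$, let $x_3$ be a shortest point of $Z_3=-Z_1-Z_2$. Put $r=|x_1|+|x_2|$, so that $|x_3|\le r$ in this case. Summing \eqref{fib} at the points $x_i$ shows that \eqref{sum} is at least $\kappa cr/4-O(c\eps)$. Therefore $\eps+cr\ll g$, which proves (i).

For (ii), define $B$ by $Bu_1=x_1$ and $Bu_2=x_2$. Then $b\asymp r\ll g/c\to0$, and $M'$ is isotropic by integrality.

For (iii), if $|n_3|\ge\kappa c/10$, then \eqref{fib} and \eqref{low} give $|x_3|\ll g/c\to0$, so $x_3=Bu_3$. Otherwise $|n_3\cdot Bu_3|\le\kappa cr/10$. In both cases
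\[
\tfrac32\tr(CB)+o(bc)=\sum_in_i\cdot Bu_i\le-\kappa cr/5+O(c\eps).
\]
Since $\eps\ll g=o(b)$, this proves (iii).
\end{proof}

\subsection{An automorphism of order three}

\begin{Prop}\label{arith}
Consider a sequence of fields with $|D|\to\infty$ and $\Delta-c_K\to0$. Along a subsequence there are integers $j\equiv D\pmod2$ with $|\Delta-j|\ll\Delta-c_K$, such that $c_K\le(\Delta+j)/2$ whenever $j\le\Delta$.
\end{Prop}

\begin{proof}
Apply the preceding subsection to the lattices \eqref{scale}. Here $g\Delta\asymp\Delta-c_K\to0$. Let $\mathcal J$ be multiplication by $\sqrt D=i\sqrt3\,\Delta$ on $\Lambda$.

\emph{Step 1: the integer $j$.}
Let $A_0=\left(\begin{smallmatrix}1&-2\\2&-1\end{smallmatrix}\right)$, the matrix of $i\sqrt3$ in the basis $1,\omega$. By Proposition \ref{stab}(i), multiplication by $\sqrt D$ on $\C$ has matrix $\Delta A_0+O(g\Delta)$ in the basis $e_1,e_2$. An integer matrix of this form must equal $jA_0$, where $j\in\Z$ and $|\Delta-j|\ll g\Delta$.

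If $\mathcal J$ preserved $M$, we would therefore get $D=-3j^2$, which is false. So the induced map $M\to\Lambda/M$ is nonzero. Its norm is $O(c\Delta)$, whence $c\gg1/\Delta$. Thus Proposition \ref{stab}(ii) applies. With respect to $M\oplus M'$ write
\[
\mathcal J=\begin{pmatrix}A&N\\N'&A'\end{pmatrix},\qquad N=O(b\Delta),\quad N'=O(c\Delta).
\]
Comparing $z$-coordinates gives $A=\Delta A_0+O(g\Delta+bc\Delta)$, so $A=jA_0$ with $j$ as above. Since $(D+\mathcal J)/2$ preserves $\Lambda$, we have $j\equiv D\pmod2$. From $\mathcal J^2=D$ we get $NN'=D+3j^2\ne0$. Hence $b\gg1/\Delta$, and Proposition \ref{stab}(iii) applies too.

\emph{Step 2: the automorphism.}
The map $\mathcal J$ is self-adjoint for $\Omega$. So $A'=jA_0'$, where $A_0'$ is the adjoint of $A_0$ under the perfect pairing of $M$ with $M'$. The off-diagonal blocks of $\mathcal J^2=D$ give
\[
A_0N+NA_0'=0,\qquad N'A_0+A_0'N'=0 .
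\]
Hence $P=A_0\oplus(-A_0')$ commutes with $\mathcal J$, which means that it is complex linear. We have $P^2=-3$, and $U=(P-1)/2$ is integral. So $U$ is a complex linear automorphism of $\Lambda$ of order three that preserves $M$ and $M'$. It tends to $\operatorname{diag}(\omega,\bar\omega)$.

Choose coordinates $(z',w')$ in which $U=\operatorname{diag}(\omega,\bar\omega)$, with
\[
z=z'+\beta w',\qquad w=\gamma z'+w',\qquad \beta,\gamma\to0 .
\]
In these coordinates let $(z_1,w_1)$ and $(z_2,w_2)$ generate $M$ and $M'$ over $\Z[U]$. Then $|z_1|,|w_2|\to1$ and $w_1,z_2\to0$. Put
\[
\rho_1=w_1/\bar z_1,\qquad \rho_2=z_2/\bar w_2,\qquad \rho=\bar\rho_1\rho_2 .
\]
In the coordinates $(z',\bar w')$, the lattice $\Lambda$ is the $\Z[\omega]$-module with basis $(z_1,\bar w_1),(z_2,\bar w_2)$, and $\mathcal J=\operatorname{diag}(\sqrt D,-\sqrt D)$. Computing the first diagonal entry of $\mathcal J$ in this basis, and the covolume of $\Lambda$, we find
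\[
\Delta\,\frac{1+\rho}{1-\rho}=j,\qquad \lambda=\lambda_0|1-\beta\gamma|\,|z_1w_2|\,|1-\rho| .
\]
As $\lambda=\lambda_0\Delta/c_K$, it follows that
\begin{equation}\label{exact}
\rho=-\frac{\Delta-j}{\Delta+j},\qquad c_K=\frac{\Delta+j}{2\,|1-\beta\gamma|\,|z_1w_2|}.
\end{equation}

\emph{Step 3: the inequality.}
Assume $j\le\Delta$, so that $\rho=-|\rho|$. Admissibility of the three points $U^l(z_1,w_1)$ gives $|z_1+\beta\omega^lw_1|\ge1$ for all $l$. Choosing $l$ suitably, we get $|z_1|^{-1}\le1-(\frac12-o(1))|\beta\rho_1|$. In the same way $|w_2|^{-1}\le1-(\frac12-o(1))|\gamma\rho_2|$. By the inequality of arithmetic and geometric means,
\begin{equation}\label{amgm}
|z_1w_2|^{-1}\le1-(1-o(1))\sqrt{|\beta\gamma\rho|}.
\end{equation}
Up to relative errors $o(1)$, the sublattice $M$ lies on the graph of $z\mapsto\gamma z+\rho_1\bar z$, and $M'$ lies on the graph of $w\mapsto\beta w+\rho_2\bar w$. Hence $c\asymp|\gamma|+|\rho_1|$, $b\asymp|\beta|+|\rho_2|$, and
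\[
\tr(CB)=2\operatorname{Re}(\beta\gamma)-2|\rho|+o(bc).
\]
Since $bc\gg|\rho|$, Proposition \ref{stab}(iii) gives $\operatorname{Re}(\beta\gamma)\le(1-\eta)|\rho|$ for an absolute constant $\eta\in(0,1)$. Also $\operatorname{Re}(\beta\gamma)\le|\beta\gamma|$. Therefore, by \eqref{amgm},
\[
|1-\beta\gamma|\ge1-\operatorname{Re}(\beta\gamma)\ge1-\sqrt{(1-\eta)|\beta\gamma\rho|}\ge|z_1w_2|^{-1}.
\]
Now \eqref{exact} gives $c_K\le(\Delta+j)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Both assertions hold for $D=-3$, so we exclude this field. Then $\Delta-c_K>0$ and $\Delta\notin\Z$.

The upper bound in (i) is contained in Proposition \ref{lower}. If the lower bound failed, there would be a sequence of fields with $(\Delta-c_K)/\dist(\Delta,D+2\Z)\to0$. Along it $\Delta-c_K\to0$ and $|D|\to\infty$. This contradicts Proposition \ref{arith}.

In (ii), Proposition \ref{lower} gives $c_K\ge(\Delta+j)/2$. If no $\delta_0$ existed, this inequality would be strict along a sequence with $0<\Delta-j\to0$. Again $\Delta-c_K\to0$ and $|D|\to\infty$. The integer supplied by Proposition \ref{arith} is then eventually $j$, and that proposition gives a contradiction.
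\end{proof}

\end{document}
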